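# The Adeboye–Cooper area inequality by cutting a triangle into four pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adeboye and Cooper proved that a closed convex projective surface of genus $g\ge2$ has area at least $(g-1)\pi^2/2+\|\tau\|^2/8$, where $\tau$ is the vector of triangle invariants of any ideal triangulation. We give a short proof by dissection. In logarithmic coordinates, three lines cut an ideal triangle with triple ratio $t$ into a Euclidean triangle of area $(\log t)^2/2$ and three pieces of area $\sum 1/n^2$. No integral depending on $t$ has to be evaluated.

## 1. Definitions and results

Let $\Omega\subset\mathbb{RP}^2$ be a properly convex domain. We view it as a bounded open convex subset of an affine plane in $\mathbb R^3\setminus\{0\}$. The *Hilbert norm* of a tangent vector $v\neq0$ at $p\in\Omega$ is
$$\|v\|=\frac12\Big(\frac1{s_+}+\frac1{s_-}\Big),\qquad\text{where } s_\pm>0 \text{ and } p\pm s_\pm v\in\partial\Omega .$$
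As in [AC], *area* means p-area: in each tangent plane, the largest parallelogram spanned by two vectors of norm at most $1$ has area $1$. Equivalently, for any nowhere vanishing 2-form $\omega$ on $\Omega$,
$$\operatorname{area}(X)=\int_X\frac{|\omega|}{K},\qquad K(p)=\max\{|\omega_p(v,w)|:\|v\|,\|w\|\le1\}.\tag{1}$$

An *ideal triangle* is an open triangle $T$ with vertices $p_1,p_2,p_3\in\partial\Omega$ whose open sides lie in $\Omega$. Indices are read modulo $3$. Choose a supporting line $L_i=\{f_i=0\}$ at $p_i$, where $f_i$ is a linear form positive on $\Omega$. For $i\ne j$ we have $f_i(p_j)>0$, because the midpoint of $p_ip_j$ lies in $\Omega$. The Fock–Goncharov *triple ratio* [FG], called the shape parameter in [AC], is
$$t=\frac{f_1(p_2)\,f_2(p_3)\,f_3(p_1)}{f_1(p_3)\,f_2(p_1)\,f_3(p_2)} .$$
The *triangle invariant* of Bonahon and Dreyer [BD] is $\log t$. Reordering the vertices can only change its sign.

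The following are Proposition 0.3 and the main theorem, Theorem 0.2, of [AC].

**Theorem A.** *Every ideal triangle $T$ in a properly convex domain $\Omega$ satisfies*
$$\operatorname{area}(T)\ge\frac{\pi^2+(\log t)^2}{8}.$$
*Equality holds if and only if $\Omega$ is a triangle.*

**Theorem B.** *Let $F=\Omega/\Gamma$ be a closed orientable convex projective surface of genus $g\ge2$. Let $\tau=(\tau_1,\dots,\tau_{4g-4})$ be the triangle invariants of any ideal triangulation of $F$. Then*
$$\operatorname{area}(F)\ge\frac{(g-1)\pi^2}{2}+\frac{\|\tau\|^2}{8}.$$

### Previous work

Colbois, Vernicos and Verovic [CVV] proved the sharp lower bound $\pi^3/24$ for the Busemann area of an ideal triangle. They compare $\Omega$ with a circumscribed triangle, show that a one-parameter integral is monotone, and evaluate its minimum by power series.

Adeboye and Cooper [AC] use the same comparison. They identify the circumscribed triangle with the hexagonal normed plane of de la Harpe [H] and prove a "base times height" formula there. They then foliate $T$ by segments and compute cross-ratios to reach
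$$\int_1^\infty\log\frac{(st+1)(s+t)}{t(s-1)^2}\,\frac{ds}{s}.$$
They differentiate this integral in $t$, and find its value at $t=1$ by two substitutions and a contour integral.

This is the only earlier proof I know of. Wolpert [W] later proved that the Busemann area of $T$ in the circumscribed triangle is comparable to $1+(\log t)^2$. In 2026, Flamm and Martone [FM] obtained the exact formula for Holmes–Thompson area by reducing it to the Adeboye–Cooper integral.

### What is new

The contribution is the proof, which makes two simplifications.

* A four-piece dissection replaces the base times height formula, the foliation, and the parameter integral with its evaluation. The two terms of the bound appear as the areas of separate pieces.
* A sign argument on a $2\times2$ determinant replaces the identification of the hexagonal metric and the computation of its area form.

The only outside result used for Theorem A is Euler's $\sum 1/n^2=\pi^2/6$. Step 2 below shows that the exact area formula at $t=1$ is equivalent to Euler's identity.

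The circumscribed triangle comes from [CVV, AC], and logarithmic coordinates are classical [H]. For $t=1$, the dissection and the series in Step 2 are those of Passare's solution of the Basel problem [P]. Our observation is that for $t\ne1$ his three pieces are merely translated, and a triangle opens up between them.

Sections 2 and 3 prove the two inequalities. Section 4 treats the equality case, which Theorem B does not need.

## 2. Proof of the inequality in Theorem A

### Step 1. Coordinates

The matrix $(f_i(p_j))$ has zero diagonal and positive entries elsewhere, so its determinant is positive. Hence $f_1,f_2,f_3$ are coordinates on $\mathbb R^3$, and
$$\Delta=\{[x]: f_1(x),f_2(x),f_3(x)>0\}$$
is a projective triangle containing $\Omega$. On $\Delta$ put
$$u_i=\log\Big(c_i\,\frac{f_{i+1}}{f_{i-1}}\Big),\qquad c_i=\frac{f_{i-1}(p_i)}{f_{i+1}(p_i)} .$$
Thus $u_i=0$ is the line joining $p_i$ to the opposite vertex of $\Delta$. Since $c_1c_2c_3=t$, the map $(u_1,u_2,u_3)$ identifies $\Delta$ with the plane $u_1+u_2+u_3=\log t$. We use the 2-form
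$$\omega=du_1\wedge du_2=du_2\wedge du_3=du_3\wedge du_1 .$$

The linear form $c_if_{i+1}+c_{i+1}^{-1}f_i-f_{i-1}$ vanishes at $p_i$ and $p_{i+1}$ and is positive at $p_{i-1}$. So $T$ is the set where these three forms are positive. Dividing by $f_{i-1}$ gives
$$T=\{\,e^{u_i}+e^{-u_{i+1}}>1\ \text{ for } i=1,2,3\,\}.\tag{2}$$

### Step 2. The dissection

Consider the three sectors $Q_i=\{u_i<0<u_{i+1}\}$. They are pairwise disjoint, since $u_{i+1}$ has opposite signs on $Q_i$ and $Q_{i+1}$. The $i$-th inequality in (2) holds automatically outside $Q_i$, because one of its two terms is then at least $1$. So $T$ consists of the following four pieces.

*The complement of the sectors.* All of it lies in $T$. Up to a null set, it is the set where $u_1,u_2,u_3$ have the same sign. Their sum is $\log t$, so in the coordinates $(u_1,u_2)$ this is a right triangle with legs $|\log t|$, empty if $t=1$. Its $|\omega|$-measure is $(\log t)^2/2$.

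*The three pieces $T\cap Q_i$.* Only the $i$-th inequality matters here. In the coordinates $(x,y)=(-u_i,u_{i+1})$, the piece is $\{x,y>0,\ e^{-x}+e^{-y}>1\}$, whatever the value of $t$. Its $|\omega|$-measure is
$$\int_0^\infty-\log(1-e^{-x})\,dx=\sum_{n\ge1}\int_0^\infty\frac{e^{-nx}}{n}\,dx=\sum_{n\ge1}\frac1{n^2}=\frac{\pi^2}6 .$$

Adding the four pieces gives
$$\int_T|\omega|=\frac{\pi^2+(\log t)^2}{2}.\tag{3}$$

### Step 3. The bound $K\le4$

Let $v\ne0$ be a tangent vector at $p\in\Omega$. Since $f_j(p\pm s_\pm v)\ge0$, all three numbers $d\log f_j(v)=f_j(v)/f_j(p)$ lie in the interval $[-1/s_+,\,1/s_-]$. This interval has length $2\|v\|$, and $du_i(v)$ is the difference of two of the numbers. Hence
$$|du_i(v)|\le2\|v\|.\tag{4}$$

Now let $\|v\|,\|w\|\le1$, so that $a_i=du_i(v)$ and $b_i=du_i(w)$ lie in $[-2,2]$. Among the three real numbers $a_ib_i$, some two have nonnegative product. By cyclic symmetry we may assume $a_1b_1a_2b_2\ge0$. Then $a_1b_2$ and $a_2b_1$ do not have opposite signs, so
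$$|\omega(v,w)|=|a_1b_2-a_2b_1|=\big|\,|a_1b_2|-|a_2b_1|\,\big|\le4.\tag{5}$$
Thus $K\le4$. By (1) and (3),
$$\operatorname{area}(T)\ge\frac14\int_T|\omega|=\frac{\pi^2+(\log t)^2}{8}.\qquad\blacksquare$$

## 3. Proof of Theorem B

We first recall the standard facts that give the statement its meaning. An *ideal triangulation* of $F$ is a lamination by projective geodesics whose complementary regions are ideal triangles. The domain $\Omega$ is strictly convex with $C^1$ boundary (Kuiper and Benzécri; see [G, B]). So supporting lines are unique and the $\tau_j$ are well defined.

For any hyperbolic metric on the surface there is a $\pi_1$-equivariant homeomorphism $\partial\Omega\to\partial\mathbb H^2$ (see [B]). Whether two chords cross depends only on the cyclic order of their endpoints. The homeomorphism therefore matches the ideal triangulations of $F$ with those of the hyperbolic surface. The latter exist, and their leaves have total area zero [CB]. Each hyperbolic ideal triangle has area $\pi$, so by Gauss–Bonnet there are $4g-4$ triangles.

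These triangles $T_1,\dots,T_{4g-4}$ are disjoint in $F$, and each lifts isometrically to an ideal triangle in $\Omega$. By Section 2,
$$\operatorname{area}(F)\ge\sum_{j=1}^{4g-4}\operatorname{area}(T_j)\ge\sum_{j=1}^{4g-4}\frac{\pi^2+\tau_j^2}{8}=\frac{(g-1)\pi^2}{2}+\frac{\|\tau\|^2}{8}.\qquad\blacksquare$$

## 4. The equality case of Theorem A

The "only if" direction needs an argument, because p-area is not strictly monotone in the norm. For example, the $\ell^1$ and $\ell^2$ norms on $\mathbb R^2$ have the same p-area.

Since $K$ is continuous, equality holds in Theorem A exactly when $K\equiv4$ on $T$. Also, the proof of (4) shows the following for $v\neq0$:

$(*)$ Equality holds in (4) if and only if the chord of $\Omega$ through $p$ in direction $v$ has one end on $L_{i-1}$ and the other on $L_{i+1}$.

**Suppose $\Omega$ is a triangle.** No closed side of $\Omega$ contains two of the $p_i$. So the $p_i$ are interior points of three different sides, and $\Omega=\Delta$. Every chord joins two different sides, so (4) and $(*)$ give $2\|v\|=\max_i|du_i(v)|$. The vectors $v,w$ with $du(v)=(2,0,-2)$ and $du(w)=(0,2,-2)$ then have norm $1$, and $\omega(v,w)=4$. Hence $K\equiv4$.

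**Suppose $K\equiv4$ on $T$.** At $p\in T$, choose $v,w$ giving equality in (5). After exchanging $v$ and $w$ if necessary, we have $|a_1|=|b_2|=2$ and $a_2b_1=0$. Since $\sum a_i=\sum b_i=0$, it follows that $|a_3|=2$ or $|b_3|=2$. So for each $i$, equality in (4) is attained by $v$ or by $w$. By $(*)$, for each $i$, every $p\in T$ lies on a chord of $\Omega$ from $L_{i-1}$ to $L_{i+1}$.

Let $p\to p_i$. By compactness, $p_i$ lies on a segment in $\overline\Omega$ with ends on $L_{i-1}$ and $L_{i+1}$. As $p_i$ is on neither line, it is interior to this segment. The form $f_i$ is nonnegative on the segment and vanishes at $p_i$, so it vanishes on the whole segment. The ends are therefore the vertices $L_i\cap L_{i\pm1}$ of $\Delta$. Thus $\overline\Omega$ contains all three vertices of $\Delta$, and $\Omega=\Delta$ by convexity. $\blacksquare$

## 5. Consequences

**Surfaces.** In Theorem B the domain $\Omega$ is strictly convex, so Section 4 shows that the inequality is strict. Dropping $\|\tau\|^2$ gives $\operatorname{area}(F)\ge(\pi/2)^2|\chi(F)|$, the bound of [AC, Theorem 0.4]. This bound passes, by finite covers, to closed nonorientable surfaces and closed orbifolds of negative Euler characteristic. The summation in Section 3 also applies to any disjoint family of embedded ideal triangles, for instance in a surface with cusps.

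**Other notions of area.** By (4), each unit ball of the Hilbert norm lies in the hexagon $\{|du_i|\le2\}$, and the two coincide when $\Omega=\Delta$. In the coordinates $(du_1,du_2)$ this hexagon has area $12$, and its polar has area $3/4$. So the Busemann density is at least $\frac{\pi}{12}|\omega|$, and the Holmes–Thompson density is at least $\frac{3}{4\pi}|\omega|$. Formula (3) gives the sharp bounds
$$\operatorname{area}_{\rm Bus}(T)\ge\frac{\pi}{24}\big(\pi^2+(\log t)^2\big),\qquad \operatorname{area}_{\rm HT}(T)\ge\frac{3}{8\pi}\big(\pi^2+(\log t)^2\big).$$
These recover the constant $\pi^3/24$ of [CVV] and the triangle formula of [FM].
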